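\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Koz}{\ensuremath{\mathsf{Koz}}\xspace}
\newcommand{\Clo}{\ensuremath{\mathsf{Clo}}\xspace}
\newcommand{\NW}{\ensuremath{\mathsf{NW}}\xspace}
\newcommand{\dia}{\Diamond}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\sem}[1]{[\![#1]\!]}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pa}{par}
\renewcommand{\phi}{\varphi}

\title{A doubly exponential lower bound for Kozen's system \Koz}
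\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kozen's axiomatisation \Koz of the modal $\mu$-calculus treats fixpoints by an induction rule, whereas cyclic systems use a condition on infinite branches. We give sequents $\Phi_n$ with cut-free cyclic proofs of polynomial size whose smallest proofs in \Koz, with unrestricted cut, have size $2^{2^{\Theta(n)}}$. In fact, every \Koz proof of $\Phi_n$ contains a single formula of doubly exponential length.
\end{abstract}

\section{Introduction}

The system \Koz \cite{Kozen} is the standard axiomatisation of the modal $\mu$-calculus. Walukiewicz proved it complete \cite{Wal}; later accounts include \cite{ESV,ALM,Tamura}. Afshari \& Leigh \cite{AL} sought a more direct argument, in which cyclic proofs are translated into \Koz through an annotated system \Clo. Kloibhofer \cite{Klo} showed that \Clo is incomplete and asked whether some other proof-theoretic argument could succeed. Underlying this is a basic question about the two kinds of proof: which invariants have to be invented in order to replace cycles by induction?

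We show that the invariants may have to be doubly exponentially long. We define sequents $\Phi_n$ of size $O(n^2)$, with two fixpoint variables and no least fixpoints. Each has a cut-free cyclic proof with a constant number of inferences other than weakening. Yet \emph{every \Koz proof of $\Phi_n$ contains a formula of length $2^{2^{\Omega(n)}}$}, and this bound is tight (Theorem~\ref{thm.main}). The result and its proof have the following consequences.
\begin{enumerate}
\item Every translation of the cyclic proofs of \cite{NW} into \Koz has a doubly exponential blow-up, however it uses cut.
\item There are valid formulas of length $O(n)$ that need \Koz proofs of size $2^{2^{\Omega(n)}}$. So although validity is decidable in exponential time \cite{EJ}, no exponential-time procedure can write out \Koz proofs.
\item The bound persists if proofs may share subproofs, and if we add the substitution rule, finitely many valid axioms, or the strengthened induction rule of \cite{AL}.
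\end{enumerate}

We know of no earlier superexponential lower bound for \Koz. Hrube\v{s} \cite{Hrubes} proved exponential lower bounds for basic modal logics, and Je\v{r}\'abek \cite{Jerabek} extended them to an exponential speed-up of systems with the substitution rule over those without it. In arithmetic, Das \cite{Das} showed that cycles can be replaced by induction at a singly exponential cost.

Three ideas in our proof have precedents. The sequents $\Phi_n$ develop the example in \cite{Klo}, where either of two formulas may become the ancestor of both. We refute them in a general frame, as in the semantics of \cite{AKM}; Berardi \& Tatsuta \cite{BT} used a Henkin model in a similar spirit to separate cyclic from inductive provability in first-order logic. Finally, the second exponential comes from an argument adapted from lower bounds for regular expressions \cite{EZ,GH}.

\section{Preliminaries}

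\subsection{Modal $\mu$-calculus}

Formulas are built from literals $p,\bar p$ and formal variables by $\lor$, $\land$, $\dia$, $\Box$, $\mu x$ and $\nu x$. Bound variables may be renamed, and substitution avoids capture. We write $\phi[\psi]$ for the result of substituting $\psi$ for $x$ in $\phi$, and $\overline{\phi}$ for the De Morgan dual of $\phi$. The symbols $\top$, $\bot$ and $\to$ are abbreviations. A \emph{sequent} $\Gamma$ is a finite set of closed formulas, read disjunctively, and $\overline{\Gamma}$ is the conjunction of their duals.

The \emph{length} of a formula is the number of \emph{nodes} of its syntax tree. A \emph{walk} in a formula is a sequence of nodes in which each step leads either from a node to one of its children, or from an occurrence of a bound variable to its binder.

\subsection{\NW proofs}

The system \NW of Niwi\'nski \& Walukiewicz \cite{NW} has the axiom $p,\bar p$ and the following rules, where $\eta\in\{\mu,\nu\}$:
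\[
\frac{\Gamma,\phi,\psi}{\Gamma,\phi\lor\psi}\qquad
\frac{\Gamma,\phi\quad\Gamma,\psi}{\Gamma,\phi\land\psi}\qquad
\frac{\Gamma}{\Gamma,\phi}\qquad
\frac{\Gamma,\phi}{\dia\Gamma,\Box\phi}\qquad
\frac{\Gamma,\phi[\eta x.\phi]}{\Gamma,\eta x.\phi}
\]
Proofs may be infinite, provided that each infinite branch carries a $\nu$-trace. This is a sequence of successive descendants in which the outermost fixpoint unfolded infinitely often is a greatest fixpoint. The system proves exactly the valid sequents. A \emph{cyclic proof} is a finite graph that unfolds to an \NW proof.

\subsection{\Koz proofs}

A \emph{\Koz proof} is a finite tree built from the rules above, the axioms $\phi,\overline{\phi}$, and the rules
\[
\mathsf{cut}\colon\ \frac{\Gamma,\phi\quad\Gamma,\overline{\phi}}{\Gamma}
\qquad\qquad
\mathsf{ind}\colon\ \frac{\Gamma,\phi[\overline{\Gamma}]}{\Gamma,\nu x.\phi}
\]
The \emph{size} of a finite or cyclic proof is the total length of the formulas in it.

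\section{A lower bound for \Koz}

\subsection{Definition of $\Phi_n$}

For $n\geq 1$ let
\begin{align*}
\alpha &\equiv \nu x.\Box\Bigl((p\land x)\lor\bigl(q\land\dia^n\nu y.\dia((\bar p\land x)\lor(\bar q\land\dia^n y))\bigr)\Bigr),\\
\beta &\equiv \nu y.\dia\bigl((\bar p\land\alpha)\lor(\bar q\land\dia^n y)\bigr),\\
\Phi_n &= \alpha,\ \beta,\ \dia\beta,\ \dots,\ \dia^n\beta .
\end{align*}
The unfoldings of $\alpha$ and $\beta$ are, respectively,
\[
\Box\bigl((p\land\alpha)\lor(q\land\dia^n\beta)\bigr)
\qquad\text{and}\qquad
\dia\bigl((\bar p\land\alpha)\lor(\bar q\land\dia^n\beta)\bigr).
\]

We call the elements of $I=\{*,0,\dots,n\}$ \emph{slots}, and put $\gamma_*\equiv\alpha$ and $\gamma_i\equiv\dia^i\beta$. A \emph{letter} is a set $\lambda\subseteq\{p,q\}$. It determines a map $\hat\lambda\colon I\to I$ by
\[
\hat\lambda(*)=\begin{cases}*&p\in\lambda\\0&p\notin\lambda\end{cases}\qquad
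\hat\lambda(n)=\begin{cases}*&q\in\lambda\\0&q\notin\lambda\end{cases}\qquad
\hat\lambda(i)=i+1\quad(0\leq i<n).
\]
Whenever $\alpha$ and $\beta$ have the same values as their unfoldings, the following holds.
\begin{itemize}
\item[(U)] $\gamma_i$ is true at a world iff for all successors (if $i=*$), or for some successor (if $i\neq *$), there is $j\in\hat\lambda^{-1}(i)$ with $\gamma_j$ true at that successor. Here $\lambda$ is the letter of the successor.
\end{itemize}

\begin{lemma}\label{lem.words}
There is $\ell=O(n^3)$ such that every map $I\to I$ equals $\hat\lambda_1\circ\dots\circ\hat\lambda_m$ for some letters with $2\leq m\leq\ell$ and $\lambda_m=\{p\}$.
\end{lemma}
\begin{proof}
The letter $\{p\}$ gives a cyclic permutation $\zeta$ of $\{0,\dots,n\}$. The letter $\{q\}$ gives $(*\;0)\circ\zeta$. The letter $\{p,q\}$ gives $\kappa\circ\zeta$, where $\kappa$ sends $0$ to $*$ and fixes all other slots. As $\zeta^{-1}=\zeta^n$, we obtain $\kappa$ and each transposition $(*\;i)$ with $O(n)$ letters, and hence each permutation with $O(n^2)$ letters. Every map is a product of a permutation and at most $n+1$ conjugates of $\kappa$. Appending $\zeta^{n+1}$ gives the required last letter.
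\end{proof}

\subsection{Validity}\label{sec.valid}

Starting from $\Phi_n$, unfold $\alpha$ and $\beta$, apply the modal rule and split both disjunctions. This gives
\[
p\land\alpha,\quad \bar p\land\alpha,\quad q\land\dia^n\beta,\quad \bar q\land\dia^n\beta,\quad \beta,\ \dots,\ \dia^{n-1}\beta .
\]
Two conjunction rules and some weakenings reduce any sequent $\Gamma,\,p\land\phi,\,\bar p\land\phi$ to an axiom and two copies of $\Gamma,\phi$. If we do this for $p$ and then for $q$, all open leaves are labelled by $\Phi_n$, and we link them to the root.

Every infinite branch has an infinite trace by K\"onig's lemma. The trace passes the modal rule infinitely often and there are no least fixpoints, so it is a $\nu$-trace. Thus $\Phi_n$ has a cut-free cyclic proof of size $O(n^3)$.

\subsection{Proof idea}

We construct a frame and an algebra of \emph{admissible} sets in which all formulas below a doubly exponential length can be interpreted. Proofs containing only such formulas are sound for this interpretation, but $\Phi_n$ is false in it.

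The frame has infinitely many finite levels, which converge to a finite graph. On the finite levels some slots are \emph{marked}, and their formulas are false by (U). Two complementary markings converge to the same world. Admissible sets respect limits, so every formula of $\Phi_n$ is false at that world.

A fixpoint can be missing from the algebra only if some formula tells two markings apart at arbitrarily high levels. We call this a \emph{race}. Markings are described by vectors of $\Theta(n)$ signs, and the frame has two features that make races expensive. A bidding phase ends any race between two nearby vectors. A formula must therefore remember a linear amount of information about the vector, which takes exponentially many nodes. Before the bidding, the vector is changed many times in arbitrary ways. The nodes must therefore be highly interconnected, and in a syntax tree this costs another exponential.

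\subsection{Compatible bids}

A \emph{pattern} is a vector $u\in\{\pm1\}^d$, with coordinates indexed by $[d]=\{1,\dots,d\}$. Patterns are multiplied coordinatewise, with unit $\one$. A function $f\colon\{\pm1\}^d\to\{\pm1\}$ is \emph{odd} if $f(-u)=-f(u)$. Its \emph{support} $\supp f$ is the set of coordinates on which it depends. For a pattern $\delta$ let $f^\delta(u)=f(\delta u)$.

Put $\varepsilon=2^{-40}$ and $r=\lfloor\varepsilon d\rfloor$. A \emph{bid} is a pair $(u,Z)$ of a pattern and a set $Z\subseteq[d]$ with $|Z|\leq r$. Functions $f,g$ with bids $(u_f,Z_f)$ and $(u_g,Z_g)$ are \emph{compatible} if
\[
f(u_g)=g(u_f)=1\qquad\text{and}\qquad \supp f\cap Z_g=\supp g\cap Z_f=\varnothing .
\]

\begin{lemma}\label{lem.bids}
For all large $d$ there is a set $\calF$ of $O(d)$ odd functions, with supports of size at most $3$ and closed under all maps $f\mapsto f^\delta$, such that every assignment of bids to $\calF$ has a compatible pair.
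\end{lemma}
\begin{proof}
We first choose a list $\calC$ of $O(d)$ triples, each with three distinct entries from $[d]$, with the following property:
\begin{itemize}
\item[(S)] for all $S_1,S_2,S_3\subseteq[d]$, the fraction of $\calC$ lying in $S_1\times S_2\times S_3$ is within $\varepsilon$ of $|S_1||S_2||S_3|/d^3$.
\end{itemize}
Take $\lceil 6d/\varepsilon^2\rceil$ such triples independently at random. For given $S_1,S_2,S_3$, the expected fraction is within $3/d\leq\varepsilon/2$ of the desired value. By Hoeffding's inequality, a further deviation of $\varepsilon/2$ has probability at most $2e^{-3d}$. There are only $8^d$ choices of the sets, so some list satisfies (S).

Let $\calF$ consist of the projections $x_c$ for $c\in[d]$, their negatives, and the $16$ odd functions on each triple of $\calC$. Suppose that bids $(u_f,Z_f)$ are given without a compatible pair.

Call $f,g$ \emph{free} if $\supp f$ avoids $Z_g\cup Z_{-g}$ and $\supp g$ avoids $Z_f\cup Z_{-f}$. In that case $s f(u_{tg})+t\,g(u_{sf})\leq0$ for all signs $s,t$, because $sf$ and $tg$ are not compatible. These four numbers sum to zero, so each is zero. Hence
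\begin{equation}\label{eq.skew}
f(u_g)=-g(u_f)\qquad\text{whenever $f,g$ are free.}
\end{equation}

Define a skew-symmetric matrix $T$ by $T(c,c')=x_c(u_{x_{c'}})$ for $c<c'$. By \eqref{eq.skew} the same equation holds for $c>c'$ if $x_c,x_{c'}$ are free. Call a pair $(C,C')$ of triples \emph{special} if the submatrix of $T$ with rows $C$ and columns $C'$ is
\[
\begin{pmatrix}+1&+1&+1\\-1&+1&+1\\-1&-1&+1\end{pmatrix}.
\]
View $T$ as a tournament. Any $32$ vertices contain a transitive subtournament on six vertices: repeatedly pick a vertex and keep the larger of its two neighbourhoods. Distributing these six vertices alternately over $C$ and $C'$ gives a special pair. So for large $d$ the special pairs form a fraction at least $\frac12\cdot 32^{-6}=2^{-31}$ of $[d]^3\times[d]^3$. If one triple is fixed, the triples completing it to a special pair form a product set. Applying (S) twice, the special pairs form a fraction at least $2^{-31}-2\varepsilon$ of $\calC\times\calC$.

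For $C\in\calC$, the sets $Z_f$ of the $16$ functions on $C$ cover at most $16\varepsilon d$ coordinates. By (S), a fraction at most $49\varepsilon$ of the triples in $\calC$ meets them. Since $100\varepsilon<2^{-31}$, there is a special pair $(C,C')\in\calC\times\calC$ such that $f,g$ are free for all odd $f$ on $C$ and $g$ on $C'$.

Let $f$ be the product of the coordinates in $C$, and $g$ the majority of those in $C'$. For $c\in C$, equation \eqref{eq.skew} gives $x_c(u_g)=-g(u_{x_c})$, which is the majority of row $c$. So $u_g$ restricts to $(1,1,-1)$ on $C$, and $f(u_g)=-1$. For $c'\in C'$ it gives $x_{c'}(u_f)=-f(u_{x_{c'}})$, which is minus the product of column $c'$. So $u_f$ restricts to $(-1,1,-1)$ on $C'$, and $g(u_f)=-1$. This contradicts \eqref{eq.skew}.
\end{proof}

\subsection{The frame}

From now on $n$ is large. Choose $d=\Theta(n)$ with $|\calF|\leq n+2$, and fix a surjection $i\mapsto f_i$ from $I$ onto $\calF$. The support of a slot $i$ is that of $f_i$. Put
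\[
D_u=\{i\in I\mid f_i(u)=-1\},\qquad
\Delta_i=\{\delta\in\{\pm1\}^d\mid \delta\text{ is $1$ on }\supp f_i\}.
\]
The sets $D_u$ and $D_{-u}$ are nonempty and partition $I$. We use the parameters
\[
\theta=e^{-(r-1)^2/(2d)},\qquad R=\Bigl\lfloor\frac{1}{40\,\ell\,\theta}\Bigr\rfloor=2^{\Omega(n)},\qquad M=4^R .
\]
A formula is \emph{short} if its length is less than $2^R$.

\paragraph{The control graph.}
We define a finite graph $G$, with parallel edges allowed. Every vertex has a slot as its \emph{owner}, and every edge $e$ has a \emph{parent map} $\pa_e\colon I\to I$. Unless stated otherwise the owner is $*$ and the parent map is the identity. A path from the start vertex $v_0$ back to $v_0$ is a \emph{round}. It passes through five phases.
\begin{enumerate}
\item The vertex $v_0$ has a single outgoing edge.
\item Each slot has a \emph{turn}, in a fixed order in which slots of equal support are consecutive. The turn of $i$ consists of vertices $(i,0),\dots,(i,M)$ owned by $i$. From each of them there is one edge to the next vertex for every \emph{shift} $\delta\in\Delta_i$. Its parent map sends $j$ to a slot $j'$ with $f_{j'}=f_j^\delta$, where we take $j'=j$ if $f_j^\delta=f_j$.
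\item After the last turn comes a vertex $v_1$ with a single outgoing edge.
\item The slots bid one after another. This part of $G$ is a tree. Each slot owns the vertices at one depth, and these have one outgoing edge for every bid.
\item At each leaf of this tree, use Lemma~\ref{lem.bids} to \emph{select} slots $i,j$ such that $f_i,f_j$ are compatible under the bids of $i$ and $j$. A single \emph{closing edge} leads to $v_0$. Its parent map sends $D_{\one}$ to $i$ and $D_{-\one}$ to $j$.
\end{enumerate}

\paragraph{States.}
An \emph{instruction} is a pair $s=(\sigma,Z)$, where $Z\subseteq[d]$, $|Z|\leq r$, and $\sigma$ assigns a shift $\sigma(i,\tau,u)\in\Delta_i$ to every vertex $(i,\tau)$ and pattern $u$. A \emph{state} $(v,u,D,s)$ consists of a vertex, a pattern, a nonempty set $D$ of \emph{marked} slots and an instruction. It \emph{prescribes} one edge out of $v$: the shift $\sigma(i,\tau,u)$ if $v=(i,\tau)$, the bid $(u,Z)$ at a bidding vertex, and the only edge otherwise.

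A state can \emph{move} along any edge $e\colon v\to v'$. With $o$ the owner of $v$, put
\[
D'=\begin{cases}\pa_e^{-1}(D)&\text{if $e$ is prescribed,}\\ \pa_e^{-1}(D\setminus\{o\})&\text{otherwise.}\end{cases}
\]
If $D'$ is empty, the move \emph{escapes} to the vertex $v'$. Otherwise there is a move to each state $(v',u',D',s')$ satisfying the following conditions.
\begin{itemize}
\item If $e$ is a shift $\delta$, then $u'=\delta u$. If $e$ is a closing edge with selected slots $i,j$, then $u'=\one$ if $i\in D$, and $u'=-\one$ if not. In all other cases $u'=u$.
\item If $v\in\{v_0,v_1\}$, then $s'$ is arbitrary. In all other cases $s'=s$.
\end{itemize}
The \emph{initial} states are $(v_0,u,D_u,s)$ with $u=\pm\one$. We keep only the states reachable from them. By induction these satisfy:
\begin{itemize}
\item[(I)] $D\subseteq D_u$, and every marked slot that has already bid in the current round has bid $(u,Z)$.
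\end{itemize}
Indeed, shifts preserve the inclusion by the choice of their parent maps, and an owner making another bid loses its mark. At a closing edge, (I) and compatibility imply that the selected slots are not both marked. So the move either escapes or leads to an initial state.

\paragraph{Worlds.}
The \emph{main worlds} are the vertices of $G$, which have \emph{level} $\infty$, and the pairs $(h,k)$ of a state $h$ and a level $k\in\mathbb{N}$. They are connected as follows.
\begin{itemize}
\item The vertices of $G$ keep their edges.
\item For $k\geq1$, each move of $h$ along an edge $e$ gives an edge out of $(h,k)$ with parent map $\pa_e$. We say that it lies \emph{over} $e$. If the move escapes to $v'$, the edge leads to $v'$. If the move leads to $h'$, the edge leads to $(h',k-1)$ when $e$ is a closing edge, and to $(h',k)$ otherwise.
\item The world $(h,0)$ has a single edge, leading to $v_0$. Its parent map is constant, and its value is a slot not marked in $h$.
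\end{itemize}
A main world $w$ has the owner of its vertex. Let $t_w$ be the permutation of $I$ that swaps this owner with $*$.

Give all main worlds the letter $\{p\}$. Using Lemma~\ref{lem.words}, replace each edge $w\to w'$ with parent map $\pa$ by a path through fresh \emph{inner worlds}, such that the letters after $w$ compose to $t_w\circ\pa\circ t_{w'}$. We use the same letters for an edge of $G$ and for all edges over it. Inner worlds inherit the level of $w$, and its pattern if it has one.

Let $W$ be the resulting frame and $V$ its set of worlds of level $\infty$. Every level is finite. Forgetting everything but the position in the subdivided graph $G$ gives a map $\pi$ from the worlds of positive level onto $V$. It preserves letters and is the identity on $V$. If $w$ has level greater than $k\geq 1$, then its successors have level at least $k$, and $\pi$ maps them onto the successors of $\pi(w)$.

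\begin{definition}
A set $X\subseteq W$ is \emph{settled from} $k\geq1$ if $w\in X\Leftrightarrow\pi(w)\in X$ for all $w$ of level at least $k$. It is \emph{admissible} if it is settled from some $k\in\mathbb{N}$.
\end{definition}

The admissible sets are closed under the Boolean operations, $\dia$ and $\Box$. They include the sets where $p$ and $q$ hold, and all singletons outside $V$.

\subsection{Races}

\begin{definition}
Let $\xi$ be a formula, let $k\geq1$, and let sets $A_a,B_a\subseteq W$ be given for all nodes $a$ of $\xi$. We say that $a$ \emph{separates} $(w,w')$ if both worlds have level at least $k$, $\pi(w)=\pi(w')$, $w\in A_a$ and $w'\in B_a$. The sets form a \emph{race above $k$} if the following hold.
\begin{itemize}
\item[(R1)] No separated pair has a component in $V$.
\item[(R2)] If $a$ separates $(w,w')$ and both levels exceed $k$, then there is a walk $a=a_0,\dots,a_m,b$ such that $a_0,\dots,a_m$ separate $(w,w')$ and one of the following holds:
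\begin{itemize}
\item for some successor $z$ of $w$, the node $b$ separates $(z,z')$ for all successors $z'$ of $w'$ with $\pi(z')=\pi(z)$;
\item for some successor $z'$ of $w'$, the node $b$ separates $(z,z')$ for all successors $z$ of $w$ with $\pi(z)=\pi(z')$.
\end{itemize}
\end{itemize}
\end{definition}

\begin{lemma}\label{lem.race}
In a race above $k$ on a short formula, no pair with both levels at least $k+2$ is separated.
\end{lemma}
\begin{proof}
Call a pair \emph{high} if both its levels exceed $k$. By repeated use of (R2) we can \emph{advance} a high separated pair to the end of the current round. Both components move over the same edges of $G$, and by (R1) neither escapes. We have no control over these edges. But on leaving $v_0$ or $v_1$, condition (R2) hands us the new instruction on one side, and we may then choose the new instruction on the other side.

Call $z\in V$ a \emph{turn world} if it is a vertex $(i,\tau)$ or an inner world of an edge leaving such a vertex.

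\medskip\noindent
\emph{Claim 1. The patterns of a high separated pair over a turn world differ in at least $r$ coordinates.}

\smallskip
Suppose that they differ exactly on a set $E$ with $|E|<r$. Advance the pair to $v_1$, and let $u,u'$ be the patterns there. Both sides have undergone the same shifts, so $u$ and $u'$ still differ exactly on $E$. There are at least two supersets of $E$ of size at most $r$. We can thus choose our instruction so that the sets $Z,Z'$ of the two new instructions are distinct and one of them contains $E$.

Now advance to the end of the round. Neither side escapes, so on each side one of the two selected slots is marked. By (I) and $Z\neq Z'$, no slot is marked on both sides. Hence the selected slots are a slot $i\in D_u$ with bid $(u,Z)$ and a slot $j\in D_{u'}$ with bid $(u',Z')$. Compatibility gives $f_i(u')=1\neq f_i(u)$, so $\supp f_i$ meets $E$. As $\supp f_i$ avoids $Z'$, we get $E\not\subseteq Z'$. Symmetrically $E\not\subseteq Z$, a contradiction. This proves Claim~1.

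\medskip
For a node $a$ and a turn world $z$, let $U(a,z)$ be the set of those $u$ for which $a$ separates some high pair over $z$ with patterns $(u,-u)$.

\medskip\noindent
\emph{Claim 2. $|U(a,z)|\leq\theta\,2^d$.}

\smallskip
Let $(w_1,w_1')$ and $(w_2,w_2')$ witness that $u_1,u_2\in U(a,z)$. Then $a$ also separates $(w_1,w_2')$, which has patterns $(u_1,-u_2)$. By Claim~1 the Hamming distance of $u_1$ and $u_2$ is at most $d-r$. Kleitman's theorem \cite{Kleitman} states that a subset of $\{\pm1\}^d$ of diameter at most $2m<d$ has at most $\sum_{j\leq m}\binom dj$ elements. For $m=\lceil(d-r)/2\rceil$, Hoeffding's inequality bounds this sum by $\theta\,2^d$. This proves Claim~2.

\medskip
Next we construct a sequence of patterns that the formula cannot keep track of. Fix a slot $i$ and a coset $\Omega$ of the group $\Delta_i$, so that $|\Omega|\geq2^d/8$.

A \emph{step at time $\tau$}, where $1\leq\tau\leq M$, is a triple $(\tau,u,u^+)$ with $u,u^+\in\Omega$. It determines the edge of $G$ that leaves $(i,\tau)$ with shift $uu^+$. A node $a$ \emph{sees} the step if $u\in U(a,z)$, where $z$ is the source or some inner world of this edge. A set of nodes sees a step if one of its members does. By Claim~2, applied to each shift separately, a node sees a fraction at most $8\ell\theta$ of the steps at time $\tau$. So a set $K$ of at most $R$ nodes sees at most one fifth of them.

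Call $u\in\Omega$ \emph{$K$-safe at time $\tau$} if $K$ sees at most half of the steps $(\tau,u,u^+)$. At time $M+1$ all of $\Omega$ counts as safe. If $|K|\leq R$, at least three fifths of $\Omega$ is $K$-safe at any time. Therefore:
\begin{itemize}
\item[($\dagger$)] If $u$ is $K$-safe at time $\tau\leq M$ and $|K'|\leq R$, then there is a step $(\tau,u,u^+)$ not seen by $K$ such that $u^+$ is $K'$-safe at time $\tau+1$.
\end{itemize}
A \emph{route} is a nonempty sequence of steps $(\tau,u_\tau,u_{\tau+1})$ at consecutive times. A walk \emph{follows} a route if it can be cut into nonempty segments, one for each step in order, such that all nodes of a segment see the corresponding step.

\medskip\noindent
\emph{Claim 3. Let $P$ be a set of fewer than $2^m$ nodes that is empty or connected in the syntax tree. Let $|K|+m\leq R$, and let $u$ be $K$-safe at a time $\tau$ with $\tau+4^m\leq M+1$. Then there is a route of at most $4^m$ steps, starting from $u$ at time $\tau$, such that $K$ sees none of its steps, it ends in a $K$-safe pattern, and no walk inside $P$ follows it.}

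\smallskip
We use induction on $m$. If $P$ is empty, a single step given by ($\dagger$) suffices. Otherwise choose $a\in P$ such that all components of $P\setminus\{a\}$ have at most $|P|/2$ nodes; every finite tree has such a vertex. There are at most three components: $P_1$ and $P_2$, in the subtrees of the children of $a$, and the remainder $P_3$. Any of them may be empty. Since binders are ancestors of their variables, a walk inside $P\setminus\{a\}$ cannot enter $P_1$ or $P_2$ from outside.

Put $K'=K\cup\{a\}$. Take one step unseen by $K$ to a $K'$-safe pattern. Then append the three routes that the induction hypothesis gives for $K'$ and $P_1$, $P_2$, $P_3$, in this order. The result has at most $1+3\cdot4^{m-1}\leq4^m$ steps, is unseen by $K$, and ends in a pattern that is $K'$-safe and hence $K$-safe.

Suppose that a walk inside $P$ follows it. During the three appended routes the walk avoids $a$. During the first it is at some point outside $P_1$, so it stays outside $P_1$ from then on. Likewise it is outside $P_2$ by the end of the second. Thus it follows the third route inside $P_3$, which is impossible. This proves Claim~3.

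\medskip
Apply Claim~3 to the set of all nodes, with $m=R$, $K=\varnothing$ and $\tau=1$. For each slot $i$ and each coset $\Omega$ of $\Delta_i$ this gives a route $u^{i,\Omega}_1,u^{i,\Omega}_2,\dots$ that no walk follows.

Now suppose that a pair with both levels at least $k+2$ is separated. Advancing it to the end of its round gives a high separated pair of initial states. Their patterns are equal or opposite. They cannot be equal, since advancing to the first turn would contradict Claim~1. So throughout the turns of the next round the patterns have the form $(u,-u)$.

On leaving $v_0$ we choose the instruction on one side, which we call \emph{our side}. The pattern on either side determines $u$. Hence we can prescribe at $(i,\tau)$ the shift taking $u$ to $u^{i,\Omega}_{\tau+1}$, where $\Omega=u\Delta_i$, for as long as that route lasts.

Advance the pair through the turn of a slot $i$. The coset $\Omega$ does not change during the turn. If all edges taken were prescribed on our side, then from time $1$ the left pattern would run through the chosen route. The walks supplied by (R2) would then combine into a walk following this route. So some edge is not prescribed, and after this edge $i$ is unmarked on our side.

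The slots with a given support have consecutive turns, and during these turns each of them is its own parent. Afterwards none of them is marked on our side. This remains so in all later turns, because there a slot and its parent always have the same support. Hence our side has no marked slots left after the last turn. It has escaped, contrary to (R1).
\end{proof}

\subsection{Fixpoints of short formulas}

A \emph{valuation} assigns admissible sets to all propositional and formal variables. The Boolean and modal connectives have their usual meaning on $W$. We interpret $\mu x.\phi$ as the least \emph{admissible} $X$ with $\phi(X)\subseteq X$, and $\nu x.\phi$ as the greatest admissible $X$ with $X\subseteq\phi(X)$. A formula is \emph{interpretable} if these sets exist for all its fixpoint subformulas under all valuations.

The usual inductions apply to interpretable formulas. Their values are monotone in the formal variables, a fixpoint formula has the same value as its unfolding, and duals and substitution instances by interpretable formulas are interpretable with the expected values. The \emph{value of a node} is the value of the subformula at that node, where each bound variable receives the value of its binder. It too is monotone in the free formal variables.

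The next lemma allows us to handle unguarded formulas without rewriting them.

\begin{lemma}\label{lem.descent}
Let $\psi$ be interpretable, let $\rho,\rho'$ be valuations and let $w,w'\notin V$. Suppose that $\psi$ is true at $w$ under $\rho$ and false at $w'$ under $\rho'$. Then the same holds for all nodes on some path in the syntax tree from the root to a modal node, a literal, or a free occurrence of a variable.
\end{lemma}
\begin{proof}
By induction on $\psi$. Only the fixpoint cases need an argument. Let $\psi\equiv\mu y.\chi$ have the values $X$ under $\rho$ and $X'$ under $\rho'$. The set $X\setminus\{w\}$ is admissible, and under $\rho$ we have $\chi(X\setminus\{w\})\subseteq X$. The minimality of $X$ thus gives $w\in\chi(X\setminus\{w\})$. Under $\rho'$ we have $w'\notin\chi(X')$.

Apply the induction hypothesis to $\chi$, with $y$ interpreted as $X\setminus\{w\}$ and as $X'$. The resulting path cannot end in $y$, which is false at $w$. By monotonicity its nodes remain true at $w$ when $y$ is interpreted as $X$. The case of $\nu y.\chi$ is dual, using $X'\cup\{w'\}$.
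\end{proof}

\begin{proposition}\label{prop.short}
Every short formula is interpretable.
\end{proposition}
\begin{proof}
By induction on length and by duality, it suffices to treat a short formula $\xi\equiv\mu x.\phi$ with $\phi$ interpretable. Fix a valuation. For admissible $X$ and a node $a$ of $\phi$, let $\sem{a}_X$ be the value of $a$ when $x$ is interpreted as $X$. For the root $a$ of $\xi$ put $\sem{a}_X=X$.

By a \emph{prefixpoint} we mean an admissible $Y$ with $\phi(Y)\subseteq Y$. Let $\calB$ be the family of admissible sets contained in every prefixpoint. It contains $\varnothing$ and is closed under finite unions and under $\phi$. We have to find a prefixpoint in $\calB$.

As $V$ is finite, a finite union gives $X_0\in\calB$ such that
\begin{equation}\label{eq.max}
\sem{a}_X\cap V\subseteq\sem{a}_{X_0}\qquad\text{for all $X\in\calB$ and all nodes $a$ of $\xi$.}
\end{equation}
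Define $X_{t+1}=X_t\cup\phi(X_t)\in\calB$ and $A_a=\bigcup_t\sem{a}_{X_t}$. Choose $k\geq1$ so large that all sets $\sem{a}_{X_0}$ are settled from $k$, and that each set $A_a\cap\pi^{-1}(v)$ with $v\in V$ is either infinite or has no world of finite level at least $k$.

Let $Y$ be any prefixpoint and put $B_a=W\setminus\sem{a}_Y$. Note that $A_a\subseteq\sem{a}_Y$, and that $k$ does not depend on $Y$. We show that the sets $A_a,B_a$ form a race above $k$. Suppose that $a$ separates $(w,w')$.

\smallskip
(R1). If $w\in V$, then $w\in\sem{a}_{X_0}$ by \eqref{eq.max}. Hence $w'\in\sem{a}_{X_0}\subseteq\sem{a}_Y$, a contradiction. If $w\notin V$ and $w'\in V$, then $A_a\cap\pi^{-1}(w')$ is infinite by the choice of $k$. The admissible set $\sem{a}_Y$ then contains worlds over $w'$ of arbitrarily high level. So it contains $w'$, again a contradiction.

\smallskip
(R2). We first find a walk from $a$ to a modal node through nodes that separate $(w,w')$. Literals and free variables of $\xi$ separate nothing, as their values are fixed and settled from $k$.

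If $a$ is not the root, choose $t$ with $w\in\sem{a}_{X_t}$. Apply Lemma~\ref{lem.descent} to the subformula at $a$, with the valuations induced by $X_t$ and $Y$. We obtain a path of separating nodes that ends in a modal node or in a variable bound at a proper ancestor of $a$. In the second case this binder separates $(w,w')$ as well, and we continue from there. After finitely many repetitions we reach a modal node or the root.

If the root separates $(w,w')$, then $w'\notin Y$. So $w'\notin X_0$ and hence $w\notin X_0$. Thus $w\in\phi(X_t)\setminus X_t$ for some $t$, while $w'\notin\phi(Y)$. Lemma~\ref{lem.descent}, applied to $\phi$ with $X_t$ and $Y$, gives a path of separating nodes. It cannot end in $x$ because $w\notin X_t$, so it ends in a modal node.

Let $b$ be the child of the modal node we have reached. For a diamond, some successor of $w$ is in $A_b$ and all successors of $w'$ are in $B_b$. For a box, some successor of $w'$ is in $B_b$ and all successors of $w$ are in $A_b$. This gives (R2).

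\smallskip
Now let $w\in\bigcup_tX_t$ have level at least $k+2$. Let $N$ be the set of all worlds $w'$ of level at least $k+2$ with $\pi(w')=\pi(w)$. It is admissible and contains $\pi(w)$. By Lemma~\ref{lem.race} the root separates no pair $(w,w')$ with $w'\in N$, so $N\subseteq Y$. As $Y$ was arbitrary, $N\in\calB$. Then \eqref{eq.max} gives $\pi(w)\in X_0$, and therefore $w\in X_0$.

So the sets $X_t$ differ from $X_0$ only on the finitely many worlds of level less than $k+2$. Hence $X_{t+1}=X_t$ for some $t$, and this set is a prefixpoint in $\calB$.
\end{proof}

\subsection{\Koz proofs of $\Phi_n$}

For large $n$ the formulas of $\Phi_n$ are short, and thus interpretable.

\begin{lemma}\label{lem.false}
Under the valuation given by the letters, every formula of $\Phi_n$ is false at $v_0$.
\end{lemma}
\begin{proof}
Say that a slot $i$ \emph{holds} at a main world $w$ if $\gamma_{t_w(i)}$ is true there. Inner worlds have unique successors. So by (U), the owner $i$ of $w$ holds at $w$ iff for every outgoing edge some slot with parent $i$ holds at its target. For the other slots the same is true with `some edge' in place of `every edge'.

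We show that no marked slot holds at a world $(h,k)$, by induction on $k$ and on the distance to the end of the round. At level $0$ there is one outgoing edge, and no slot has a marked parent along it. Let $k\geq1$ and let $i$ be marked. If $i$ is not the owner, then along every edge all slots with parent $i$ are marked at the target; in particular there are none if the move escapes. If $i$ is the owner, the same is true along a prescribed edge. In both cases $i$ does not hold, by the induction hypothesis.

Every slot $i$ is marked in some initial state $h$, since $I=D_{\one}\cup D_{-\one}$. The owner of $v_0$ is $*$, so $\gamma_i$ is false at $(h,k)$ for all $k$. Its value is admissible, so it is false at $v_0$.
\end{proof}

\begin{lemma}\label{lem.lower}
For large $n$, every \Koz proof of $\Phi_n$ contains a formula that is not interpretable, and hence of length at least $2^R$.
\end{lemma}
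\begin{proof}
Suppose that all formulas in a \Koz proof are interpretable. By induction on the proof, the values of the formulas in each sequent cover $W$ under every valuation. For $\mathsf{ind}$, the premise says that the admissible value $X$ of $\overline{\Gamma}$ satisfies $X\subseteq\phi(X)$, so $X$ is contained in the value of $\nu x.\phi$. The axioms and the other rules are immediate. By Lemma~\ref{lem.false} the conclusion cannot be $\Phi_n$. The bound on the length follows from Proposition~\ref{prop.short}.
\end{proof}

A subset construction gives a matching upper bound.

\begin{lemma}\label{lem.upper}
$\Phi_n$ has a \Koz proof of size $2^{2^{O(n)}}$.
\end{lemma}
\begin{proof}
We read a letter as a conjunction of two literals. For $S\subseteq I$ let $\heartsuit_S$ be $\Box$ if $*\in S$, and $\dia$ otherwise. Consider the $m=2^{n+2}$ equations $z_S=F_S$, where
\[
F_\varnothing\equiv\bot,\qquad
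F_S\equiv\heartsuit_S\bigvee_\lambda\bigl(\lambda\land z_{\hat\lambda^{-1}(S)}\bigr)\quad(S\neq\varnothing).
\]
Unravel them as usual: start from $\nu z_S.F_S$ and recursively replace each variable $z_{S'}$ that is not yet bound by $\nu z_{S'}.F_{S'}$. This gives $m$ closed formulas of length $O(4^m)$, in which binders are nested at most $m$ deep. Close this set of formulas under taking Boolean and modal components and unfoldings. Each resulting formula arises from a subformula by at most $m$ substitutions of binders for their variables, so it has length $2^{O(m^2)}$. Let $E_S$ be the disjunction of those that begin with $\nu z_S$.

Unfolding proves $E_S\to F_S[E]$. Moreover, from implications $H_S\to F_S[H]$ for all $S$ we can derive $H_S\to E_S$, using $\mathsf{ind}$ once for each binder of the unravelling, innermost first. We use this principle three times.
\begin{enumerate}
\item With $H_S\equiv F_S[E]$ it gives $E_S\leftrightarrow F_S[E]$. So for all $S$, including $\varnothing$, we have $E_S\leftrightarrow\heartsuit_S\chi_S$, where $\chi_S\equiv\bigvee_\lambda(\lambda\land E_{\hat\lambda^{-1}(S)})$.
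\item With $H_I\equiv\top$ and $H_S\equiv\bot$ otherwise it gives $E_I$.
\item Let $H_S$ be the disjunction of the formulas $E_{S\cup S'}\land\overline{E_{S'}}$ over all $S'$ disjoint from $S$. Then $H_\varnothing\to\bot$. In each of the three cases $*\in S$, $*\in S'$ and $*\notin S\cup S'$, modal reasoning gives
\[
E_{S\cup S'}\land\overline{E_{S'}}\ \to\ \heartsuit_S\bigl(\chi_{S\cup S'}\land\overline{\chi_{S'}}\bigr).
\]
Preimages preserve disjoint unions, so $H_S\to F_S[H]$ follows. Hence $E_{S\cup S'}\to E_S\lor E_{S'}$ for disjoint $S,S'$.
\end{enumerate}
Write $e_i$ for $E_{\{i\}}$. We obtain $E_S\to\bigvee_{i\in S}e_i$, and in particular $\bigvee_{i\in I}e_i$. The equations for singletons now give $e_i\to\dia^ie_0$ for $0\leq i\leq n$, as well as
\[
e_*\to\Box\bigl((p\land e_*)\lor(q\land\dia^ne_0)\bigr),\qquad
e_0\to\dia\bigl((\bar p\land e_*)\lor(\bar q\land\dia^ne_0)\bigr).
\]
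Induction for $y$ and then for $x$ yields $e_*\to\alpha$, and another induction yields $e_0\to\beta$. Thus $e_i\to\gamma_i$ for all $i$, and $\Phi_n$ follows. The number of inferences and the size of each sequent are $2^{m^{O(1)}}$.
\end{proof}

\begin{theorem}\label{thm.main}
The sequents $\Phi_n$ have cut-free cyclic proofs of size $O(n^3)$, while their smallest \Koz proofs have size $2^{2^{\Theta(n)}}$. Every \Koz proof of $\Phi_n$ contains a formula of length $2^{2^{\Omega(n)}}$.
\end{theorem}
\begin{proof}
Combine Subsection~\ref{sec.valid} with Lemmas~\ref{lem.lower} and~\ref{lem.upper}, and recall that $R=2^{\Omega(n)}$.
\end{proof}

\section{Variations of \Koz}

The lower bound uses only the soundness of the rules for interpretable formulas. It therefore depends little on how the system is presented.

\begin{remark}
The bound holds for Kozen's Hilbert-style system, and for single formulas of linear length. The formula
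\[
\Psi_n\equiv\alpha\lor\mu z.(\beta\lor\dia z)
\]
has length $O(n)$, and it is valid because $\Phi_n$ is. In our frame every world has a successor, and every infinite path visits $v_0$. If some $\gamma_i$ were true anywhere, (U) would thus make some $\gamma_j$ true at $v_0$. So $\alpha$ and $\beta$ have empty value, and hence so does $\Psi_n$. Every proof of $\Psi_n$ therefore contains a formula of length $2^{2^{\Omega(n)}}$.
\end{remark}

\begin{remark}
Lemma~\ref{lem.lower} remains true if we add any or all of the following.
\begin{enumerate}
\item The substitution rule. Soundness was shown for all valuations.
\item All instances of finitely many valid formulas. By \cite{Wal} each of these formulas has a \Koz proof, and for large $n$ these proofs contain only short formulas.
\item The rules of strengthened induction and deep disjunction from \cite{AL}:
\[
\frac{\Gamma,\ \nu x.\phi[\overline{\Gamma}\lor x]}{\Gamma,\ \nu x.\phi}
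\qquad\qquad
\frac{\Gamma,\ \phi[\psi],\ \phi[\chi]}{\Gamma,\ \phi[\psi\lor\chi]}
\]
The second is sound by monotonicity. In the first, the premise says that the value $X$ of its fixpoint formula contains the value of $\overline{\Gamma}$. So $X=\phi(X)$, and $X$ is contained in the value of $\nu x.\phi$.
\end{enumerate}
\end{remark}

\begin{remark}
Interpretable formulas are closed under substitution. Hence every proof of $\Phi_n$ contains a formula that cannot be assembled from short formulas by any number of substitutions. In particular, it does not suffice to insert side conditions into the given fixpoints, as strengthened induction does, however deeply this is iterated.

Sharing subproofs does not affect the bound, since it concerns a single formula. If formulas are also stored as acyclic graphs, with open subformulas shared, then a formula of length $2^R$ still needs at least $R=2^{\Omega(n)}$ vertices. So even in this representation cyclic proofs are exponentially smaller.
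\end{remark}

\begin{remark}
Our upper bound concerns only the sequents $\Phi_n$. We have not shown that every valid formula has a \Koz proof of doubly exponential size.
\end{remark}

\end{document}
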